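# Characterizing the Emergence of Mixed Boundary Conditions in Open Reaction-Diffusion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turing patterns can be kept away from the edge of a domain by fixing the activator there and reflecting the inhibitor. Krause, Klika, Maini, Headon and Gaffney obtained these mixed conditions formally, at steady state, from a field surrounded by a slender, regular layer in which the activator relaxes quickly. We determine exactly when this reduction holds, for time-dependent solutions and for exteriors of arbitrary shape and mobility. Its worst-case error is bounded above and below by multiples of the sum of two variational quantities, a resistance for the activator and a capacity for the inhibitor. For a layer of thickness $\eta$ and relaxation rate $\rho$, the error has exact order $\eta+\rho^{-1/2}+(1+\rho\eta)^{-1}$, so the earlier requirement $\rho\eta^2\gg1$ is replaced by the sharp one, $\rho\eta\gg1$. For slender layers, and for general exteriors with dissipative kinetics, nondegenerate steady states persist uniquely. In these cases trajectories approaching a stable pattern are approximated at the same rate for all time, so both models select the same pattern. Finally, we show that patterns can remain isolated when the reduction fails.

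## 1 Introduction

Reaction-diffusion systems (RDS) have served as models of developmental patterning since Turing [1]. Their predictions depend on what happens at the edge of the field. Inhomogeneous boundary data can reduce sensitivity to initial conditions [2], and giving each species its own boundary condition changes the set of steady states [3]. In an embryo, however, this edge is often an interface with more tissue, and a boundary condition is a model of that tissue.

Krause et al. [4] proposed a Dirichlet condition for the activator and a Neumann condition for the inhibitor. They derived this pair by matched asymptotics from a larger heterogeneous field. Their derivation concerns steady states, takes the exterior to be a layer of small slope and thickness $\eta$, and assumes a relaxation rate $\rho$ with $\rho^{1/2}\gg1/\eta\gg1$. They left open whether transients could lead the two models to different patterns, and suggested that slenderness might be dispensable.

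Several parts of this limit have rigorous theories. Strong absorption on a fixed smooth set gives a Dirichlet condition, with resolvent error $O(\rho^{-1/2})$ [5, 6]. Thin layers and terms concentrating at a boundary give effective boundary conditions [7–9]. Arrieta and Carvalho [10] deduce continuity of nonlinear dynamics from convergence of the Neumann spectrum. Such convergence forces the added volume to vanish [11], and can fail for thin channels even when it does [12]. Hilhorst et al. [13] obtain a Neumann condition, without a rate, for a scalar equation with vanishing exterior diffusivity. Boundary torsional rigidities give sharp eigenvalue asymptotics in several singular limits [14–16], and our resistance is a quantity of that kind.

Here we prove matching upper and lower bounds for the nonlinear system, with constants independent of the exterior. We assume neither regularity of the exterior nor spectral convergence. To our knowledge this is the first necessary and sufficient condition for the reduction in [4].

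### 1.1 Biological Setting: The Tissue Around a Patterning Field

As explained in [4], a change in receptor expression can stop a signal from acting without stopping it from diffusing. The surrounding tissue then has two roles. It must absorb the activator easily enough to pin its concentration, and it must exchange little inhibitor with the field. A thin layer can do both, but so might a convoluted region, or a thick one in which the inhibitor moves slowly. We therefore measure these two properties directly.

### 1.2 Mixed Boundary Conditions and General Exteriors

Fix a bounded smooth domain $\Omega\subset\mathbb R^n$ with boundary $\Gamma$, constants $D>0$ and $R$, and kinetics $f,g,g_2\in C^2(\mathbb R^2)$. The mixed problem is
$$u_t=\nabla^2u+f(u,v),\quad v_t=D\nabla^2v+g(u,v)\ \text{ in }\Omega,\qquad u=R,\quad\partial_nv=0\ \text{ on }\Gamma.\tag{1}$$

An *exterior* consists of any bounded open set $\tilde\Omega\supset\Omega$, a rate $\rho\ge1$, and measurable mobilities $\sigma_1,\sigma_2$ with $0<\inf\sigma_i\le\sigma_i\le1$ and $\sigma_i=1$ in $\Omega$. With $E=\tilde\Omega\setminus\Omega$, the heterogeneous problem is
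$$\begin{aligned}\tilde u_t&=\nabla\cdot(\sigma_1\nabla\tilde u)+1_\Omega f(\tilde u,\tilde v)+1_E\,\rho(R-\tilde u),\\ \tilde v_t&=D\nabla\cdot(\sigma_2\nabla\tilde v)+1_\Omega g(\tilde u,\tilde v)+1_E\,g_2(\tilde u,\tilde v).\end{aligned}\tag{2}$$
The model of [4] has $\sigma_1=\sigma_2=1$. We impose no flux through $\partial\tilde\Omega$ weakly, using the following forms on $H^1(\tilde\Omega)$:
$$a_1(\phi,\psi)=\int_{\tilde\Omega}\sigma_1\nabla\phi\cdot\nabla\psi+(1_\Omega+\rho1_E)\phi\psi,\qquad a_2(\phi,\psi)=\int_{\tilde\Omega}D\sigma_2\nabla\phi\cdot\nabla\psi+\phi\psi.$$

Define the *resistance* $\epsilon$, the *capacity* $\nu$, and their sum by
$$\epsilon=\sup_{\phi\ne0}\frac{\big(\int_\Gamma\phi\big)^2}{a_1(\phi,\phi)},\qquad \nu=\min_{\theta=1\text{ in }\Omega}\int_E\sigma_2|\nabla\theta|^2+\theta^2,\qquad\delta=\epsilon+\nu.\tag{3}$$
Here $\phi,\theta\in H^1(\tilde\Omega)$, and traces are taken from $\Omega$. Constants $c,C,\delta_0>0$ will never depend on the exterior. The choices $\theta=1$ and $\phi=(1-\rho^{1/2}\operatorname{dist}(x,\Omega))_+$ give
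$$\nu\le|E|,\qquad\epsilon\ge c\rho^{-1/2}.\tag{4}$$

Section 2 shows that $\delta$ is the order of the error, and treats steady states and pattern selection. Section 3 evaluates $\delta$ in examples and proves pattern isolation. Section 4 discusses what remains open.

## 2 Heterogeneity and the Validity of Mixed Conditions

Let $\tilde A_i$ be the operator associated with $a_i$. On $\Omega$, let $A_1=1-\nabla^2$ with Dirichlet conditions and $A_2=1-D\nabla^2$ with Neumann conditions. The semigroups $\tilde S_i(t)=e^{-t\tilde A_i}$ and $S_i(t)=e^{-tA_i}$ are symmetric and positive, with norm at most $e^{-t}$ on every $L^q$ [17]. Omitting the index means acting on both species. We write $P$ for restriction to $\Omega$. For $q<\infty$, $\|\cdot\|_q$ is taken over $\Omega$, while $\|\cdot\|_\infty$ is taken wherever the function is defined. We fix $p=n+2$.

Put $U=(u-R,v)$, $\tilde U=(\tilde u-R,\tilde v)$ and $F(U)=(f,g)+U$. The two problems become
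$$U_t+AU=F(U),\qquad\tilde U_t+\tilde A\tilde U=\tilde F(\tilde U):=1_\Omega F(\tilde U)+1_E\,(0,\tilde v+g_2(\tilde u,\tilde v)).$$
Solutions are bounded mild solutions. By the contraction principle, data bounded by $M$ give a unique solution bounded by $M+1$, for a time depending only on $M$ and the kinetics.

Some hypothesis is needed to prevent blow-up in a nearly disconnected part of $E$. We use any one of the following.

- **(G)** $\partial_vg_2\le\Lambda$ on $\mathbb R^2$ for some constant $\Lambda$.
- **(G₋)** The same bound holds with $\Lambda<0$.
- **(T)** $g_2$ is arbitrary, and the residence time $\tau_E=\|\tilde A_2^{-1}1_E\|_\infty$ is small. In this case "$\delta\le\delta_0$" is to be read as "$\delta+\tau_E\le\delta_0$".

Section 3.1 verifies (T) for the layers of [4]. No growth condition is placed on $f$ or $g$.

### 2.1 Derivation of Mixed Conditions from an Arbitrary Exterior

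**Theorem 1.**

*(a) Assume (G) or (T). Let $U$ be a bounded solution of (1) on $[0,T]$, and let $M_0>0$. There are $\delta_0,C$ such that, whenever $\delta\le\delta_0$, $P\tilde U(0)=U(0)$ and $\|\tilde U(0)\|_\infty\le M_0$, the solution of (2) exists on $[0,T]$, is bounded by $C$, and satisfies*
$$\sup_{0\le t\le T}\|P\tilde U(t)-U(t)\|_1\le C\delta,\qquad\sup_{\Omega'\times[t_0,T]}|\tilde U-U|\le C(\Omega',t_0)\,\delta\tag{5}$$
*for all $\Omega'\Subset\Omega$ and $t_0>0$.*

*(b) For any $f,g,g_2$ there are $T_0,c>0$ such that, for every exterior, the initial data $\tilde u=R+1$, $\tilde v=1+1_E$ and their restrictions to $\Omega$ give*
$$\sup_{0\le t\le T_0}\|P\tilde U(t)-U(t)\|_1\ge c\delta.$$

We first compare the linear problems through $K(t)=P\tilde S(t)-S(t)P$. An energy estimate alone would give $\delta^{1/2}$. The full power comes from duality, as in the Aubin–Nitsche argument.

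**Lemma 1.** *For all $G\in L^\infty(\tilde\Omega)$ and $t>0$, we have $\|K_i(t)G\|_1\le C\delta e^{-t/2}\|G\|_\infty$.*

*Proof.* We use Stewart's resolvent estimate on the fixed domain [18, §3.1]. There are $\lambda_0\ge1$ and $\vartheta\in(\pi/2,\pi)$ such that, for $|\lambda|\ge\lambda_0$, $|\arg\lambda|\le\vartheta$ and $G\in L^\infty(\Omega)$, the function $\varphi_G=(\lambda+A_i)^{-1}G$ lies in $H^2(\Omega)\cap C^1(\bar\Omega)$ and
$$|\lambda|\,\|\varphi_G\|_\infty+|\lambda|^{1/2}\|\nabla\varphi_G\|_\infty\le C\|G\|_\infty.\tag{6}$$

*Data supported in $\Omega$.* Let $G,H$ be supported in $\Omega$ and bounded by 1, and set $\tilde\varphi_G=(\lambda+\tilde A_i)^{-1}G$. Define a bilinear form and a norm by
$$\beta(\phi,\psi)=a_i(\phi,\psi)+\lambda\int_{\tilde\Omega}\phi\psi,\qquad[\phi]^2=a_i(\phi,\bar\phi)+|\lambda|\int_{\tilde\Omega}|\phi|^2.$$
Then $|\beta(\phi,\psi)|\le[\phi][\psi]$, and $|\beta(\phi,\bar\phi)|\ge c[\phi]^2$ because $\vartheta<\pi$. A subscript $E$ restricts these integrals to $E$.

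For the activator, extend $\varphi_G$ by zero and put $z_G=\tilde\varphi_G-\varphi_G$. Green's formula gives
$$\beta(z_G,\phi)=-\int_\Gamma\phi\,\partial_n\varphi_G.$$
Applying (3) to $|\phi|$ gives $\int_\Gamma|\phi|\le\epsilon^{1/2}[\phi]$. Hence $[z_G]^2\le C\epsilon/|\lambda|$ by (6). Since $\varphi_H$ vanishes on $\Gamma$,
$$\Big|\int_\Omega z_GH\Big|=|\beta(z_G,\tilde\varphi_H)|=|\beta(z_G,z_H)|\le C\epsilon/|\lambda|.$$

For the inhibitor, let $\mathcal E$ be an extension operator from $\Omega$ to $\mathbb R^n$ that is bounded on $L^\infty$, $W^{1,\infty}$ and $H^1$. Reflection across $\Gamma$ with a cut-off provides one. With $\theta$ the minimizer in (3), put $J_G=\theta\,\mathcal E\varphi_G$ and $z_G=\tilde\varphi_G-J_G$. Then $J_G=\varphi_G$ in $\Omega$, and (6) together with $\sigma_2\le1$ gives $[J_G]_E^2\le C\nu/|\lambda|$. Also
$$\beta(z_G,\phi)=-\beta_E(J_G,\phi),$$
so $[z_G]^2\le C\nu/|\lambda|$. Therefore
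$$\Big|\int_\Omega z_GH\Big|=|\beta(z_G,\tilde\varphi_H)|=|\beta_E(J_G,J_H+z_H)|\le C\nu/|\lambda|.$$

In both cases $\|z_G\|_1\le C\delta/|\lambda|$. For $t\le1$, write $K_i(t)G$ as the inverse Laplace integral of $Pz_G$ along the boundary of $\{|\lambda|\ge\lambda_0/t,\ |\arg\lambda|\le\vartheta\}$. On this contour $\int|e^{\lambda t}|\,|d\lambda|/|\lambda|$ is finite and independent of $t$. Thus $\|K_i(t)G\|_1\le C\delta$.

*Data supported in $E$.* By positivity it suffices to bound
$$m_i(t)=\int_\Omega\tilde S_i(t)1_E=\int_E\tilde S_i(t)1_\Omega.$$
Splitting $\int_{\tilde\Omega}(\tilde S_i(s)1_E)(\tilde S_i(t)1_\Omega)$ into integrals over $\Omega$ and $E$ gives
$$m_i(t+s)\le e^{-t}m_i(s)+e^{-s}m_i(t).\tag{7}$$
Since $K_2(t)1=0$, we have $m_2(t)=\|K_2(t)1_\Omega\|_1\le C\delta$ for $t\le1$.

For $m_1$, integrate the identity
$$1-\tilde S_1(t)1=\int_0^t\tilde S_1(s)(1_\Omega+\rho1_E)\,ds$$
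over $\Omega$. The maximum principle in $\Omega$ shows that $K_1(t)$ is a positive operator. Hence, for $t\le1$,
$$m_1(t)+\rho\int_0^tm_1\le\int_\Omega(1-S_1(t)1)=\int_0^t\!\!\int_\Omega A_1S_1(s)1\,dx\,ds\le Ct^{1/2}.$$
The last step uses Green's formula and the bound $\|\nabla S_1(s)1\|_\infty\le Cs^{-1/2}$, which follows from (6). Averaging (7) gives
$$m_1(t)\le\frac2t\int_0^tm_1\le C\rho^{-1}t^{-1/2}.$$
Multiplying the two bounds on $m_1(t)$ and using (4), we obtain $m_1(t)\le C\rho^{-1/2}\le C\epsilon$.

*Large times.* Let $k_i(t)$ be the norm of $K_i(t):L^\infty\to L^1$. The identity $K(t+s)=K(t)\tilde S(s)+S(t)K(s)$ shows that $k_i$ also satisfies (7). Any nonnegative function $k$ satisfying (7) obeys
$$k(t)\le C(t_1)\,e^{-t/2}\sup_{s\le t_1}k(s)\qquad(t_1>0),\tag{8}$$
because $e^tk(t)$ is subadditive. Taking $t_1=1$ completes the proof. ∎

A single constant source already detects both parts of $\delta$.

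**Lemma 2.** *Let $h=A_1^{-1}1$, extended by zero, and let $\chi=\tilde A_2^{-1}1_\Omega$. Then*
$$\int_\Omega(\tilde A_1^{-1}1_\Omega-h)\ge c\epsilon,\qquad\int_\Omega(1-\chi)\ge c\nu.$$

*Proof.* The function $z=\tilde A_1^{-1}1_\Omega-h$ satisfies
$$a_1(z,\phi)=\int_\Gamma(-\partial_nh)\phi,\tag{9}$$
and so $\int_\Omega z=a_1(z,z+h)=a_1(z,z)$. Hopf's lemma gives $-\partial_nh\ge c$. Hence
$$c\int_\Gamma|\phi|\le a_1(z,|\phi|)\le a_1(z,z)^{1/2}a_1(\phi,\phi)^{1/2},$$
which proves the first bound.

Since $a_2(\chi,\chi)=\int_\Omega\chi$, we have
$$\int_\Omega(1-\chi)=\int_{\tilde\Omega}D\sigma_2|\nabla\chi|^2+\int_E\chi^2+\int_\Omega(1-\chi)^2.$$
The function $\chi+\mathcal EP(1-\chi)$ equals 1 in $\Omega$. Its energy in (3) is at most a constant times the right-hand side, which proves the second bound. ∎

Next we need pointwise control. There is no uniform Sobolev inequality on $\tilde\Omega$, but for sources supported in $\Omega$ the De Giorgi–Stampacchia method needs one only on $\Omega$.

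**Lemma 3.** *Let $G,H,b$ be bounded, and let $z$ be a bounded solution on $[0,T)$ of*
$$z_t+\tilde A_iz=1_\Omega G+1_E\big(H+(1+b)z\big).$$
*Suppose either (i) $b\le\Lambda$, with $T<\infty$ or $\Lambda<0$, or (ii) $i=2$ and $\tau_E\|1+b\|_\infty\le1/2$. Then*
$$\sup_t\|z\|_\infty\le C_0\big(\|z(0)\|_\infty+\sup_t\|G\|_p+\sup_t\|H\|_\infty\big).$$
*The constant depends only on $\Omega$, $D$ and, in case (i), on $\Lambda$ and (if $\Lambda\ge0$) on $T$. If $T=\infty$, the estimate also holds with $\limsup_{t\to\infty}$ in place of $\sup_t$ and without $z(0)$.*

*Proof.* First let $y_t+\tilde A_iy=1_\Omega G$ on $(0,1)$, with $y(0)=0$. For $\ell\ge0$ put $y_\ell=(y-\ell)_+$, $Q=\Omega\times(0,1)$ and $\mu(\ell)=|Q\cap\{y>\ell\}|$. Testing with $y_\ell$ gives
$$\sup_t\int_{\tilde\Omega}y_\ell^2+\int_0^1\|y_\ell\|_{H^1(\Omega)}^2\,dt\le C\int_Q|G|\,y_\ell.\tag{10}$$
The left side controls $\|y_\ell\|_{L^q(Q)}^2$ for $q=2+4/n$, by the parabolic Sobolev inequality on $\Omega$ [19, §II.3]. Hölder's inequality then yields
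$$(\ell'-\ell)^q\mu(\ell')\le C\|G\|_{L^p(Q)}^q\,\mu(\ell)^{1+2/n}\qquad(\ell'>\ell).$$
Since $1+2/n>1$, Stampacchia's iteration [20, Lemma II.B.1] gives $\mu(\ell_0)=0$ for $\ell_0=C\|G\|_{L^p(Q)}$. Now (10) forces $y\le\ell_0$ throughout $\tilde\Omega$. The same argument applies to $-y$.

In case (i) we may assume $\Lambda\ge-1$. By comparison, the propagator is dominated by $e^{(1+\Lambda)(t-s)}\tilde S_i(t-s)$. Splitting Duhamel's integral over the intervals $I_j=[t-j-1,t-j]\cap[0,t]$ gives
$$\|z(t)\|_\infty\le e^{\Lambda t}\|z(0)\|_\infty+C\sum_{0\le j\le t}e^{\Lambda j}\sup_{I_j}\big(\|G\|_p+\|H\|_\infty\big).$$
Both conclusions follow.

In case (ii), use this estimate with $\Lambda=-1$ and treat $1_E(1+b)z$ as a further source. It contributes at most $\tau_E\|1+b\|_\infty\sup_t\|z\|_\infty$, which can be absorbed. For the upper limit, restart at a time $t_1$ and let $t_1\to\infty$. ∎

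We apply Lemma 3 to (2) in two steps. For $\tilde u-R$, take $b=-1$ and $H=0$. For $\tilde v$, take $H=g_2(\tilde u,0)$ and $b=\int_0^1\partial_vg_2(\tilde u,s\tilde v)\,ds$. For each $N$ this gives $M=M(N)\ge N$ such that, on any subinterval $[0,T']$ of $[0,T]$,
$$\|\tilde U(0)\|_\infty\le N,\quad\sup_t\|F(P\tilde U)\|_p\le N,\quad\sup_t\|\tilde U\|_\infty\le M+1\quad\Longrightarrow\quad\sup_t\|\tilde U\|_\infty\le M.\tag{11}$$
Under (T), we fix $M$ first and then require $\tau_E$ to be small. Under (G₋) or (T), $M$ does not depend on $T$.

*Proof of Theorem 1.* Duhamel's formula for $Y=P\tilde U-U$ reads
$$\begin{aligned}Y(t)&=r(t)+\int_0^tS(t-s)\big[F(P\tilde U)-F(U)\big]ds,\\ r(t)&=K(t)\tilde U(0)+\int_0^tK(t-s)\tilde F(\tilde U)\,ds.\end{aligned}\tag{12}$$

(a) Take $N=M_0+1+\sup_t\|F(U)\|_p$ and $M=M(N)$. As long as $\|\tilde U\|_\infty\le M+1$, Lemma 1 gives $\|r\|_1\le C\delta$, and Gronwall's inequality gives $\|Y\|_1\le C\delta$. By interpolation,
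$$\|F(P\tilde U)-F(U)\|_p\le C\delta^{1/p}\le1$$
for small $\delta$. Then (11) improves the bound on $\tilde U$ to $M$, and local existence extends the bound $M+1$ by a fixed time step. Repeating this reaches $T$ and proves the first estimate in (5).

For the second estimate, let $\zeta$ be a space-time cut-off supported away from $\Gamma$ and $t=0$, in a time window of length at most $t_0$. Each component of $\zeta Y$ solves a heat equation on $\mathbb R^n$ with source $H_0+\nabla\cdot H_1$, where $|H_j|\le C|Y|1_{\operatorname{supp}\zeta}$. The heat kernel bounds the $L^\infty_tL^{q'}_x$ norm of $\zeta Y$ by the $L^\infty_tL^q_x$ norm of $Y1_{\operatorname{supp}\zeta}$ whenever $0\le1/q-1/q'<1/n$. Finitely many nested cut-offs lead from $q=1$ to $q'=\infty$.

(b) Choose $T_0$ by local existence, so that both solutions are bounded independently of the exterior. Let $e_0=\sup_{t\le T_0}\|Y\|_1$. Then (12) gives $\|r\|_1\le Ce_0$.

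Positivity of $K_1$ gives $k_1(t)=\int_\Omega K_1(t)1$. For the inhibitor, $\int_\Omega K_2(t)(1+1_E)=m_2(t)$, and symmetry gives
$$\Big|\int_\Omega K_2(t)G\Big|=\Big|\int_EG\,\tilde S_2(t)1_\Omega-\int_\Omega G\,\tilde S_2(t)1_E\Big|\le2m_2(t)\|G\|_\infty.$$
Integrating the two components of $r$ over $\Omega$, we find that each of $k=k_1$ and $k=m_2$ satisfies
$$k(t)\le Ce_0+C\int_0^tk\qquad(t\le T_0).$$
Gronwall's inequality and (8) give $\int_0^\infty(k_1+m_2)\le Ce_0$. On the other hand,
$$\int_0^\infty(k_1+m_2)=\int_\Omega(\tilde A_1^{-1}1-h)+\int_\Omega(1-\chi)\ge c\delta$$
by Lemma 2. ∎

In summary, under (G), a sequence of exteriors reproduces the dynamics of (1) for all uniformly bounded initial data if and only if $\epsilon\to0$ and $\nu\to0$. The same holds for arbitrary $g_2$ along sequences with $\tau_E\to0$.

### 2.2 Steady States and Pattern Selection

For a steady state $U_*$ of (1), put $B_*=F'(U_*)$. We call $U_*$ *nondegenerate* if $A-B_*$ has trivial kernel, and *stable* if all its eigenvalues have positive real part.

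**Theorem 2.**

*(a) For any $g_2$, a uniformly bounded sequence of steady states of (2) with $\delta\to0$ has a subsequence converging in $L^1(\Omega)$ to a steady state of (1).*

*(b) Assume (G₋) or (T), and let $U_*$ be nondegenerate. For each sufficiently large $M$ there are $\alpha,\delta_0,C$ with the following property. If $\delta\le\delta_0$, then (2) has exactly one steady state with $\|\tilde U_*\|_\infty\le M$ and $\|P\tilde U_*-U_*\|_1\le\alpha$. It satisfies $\|P\tilde U_*-U_*\|_1\le C\delta$.*

*(c) Assume (G₋) or (T). Suppose a bounded solution $U(t)$ of (1) converges uniformly to a stable state $U_*$. Then Theorem 1(a) holds with $T=\infty$, and $\|\tilde U(t)-\tilde U_*\|_\infty\to0$.*

The rate in (b) cannot be improved. For $f=1+R-u$, $g=1-v$ and $g_2=-v$, the steady states are $(h,1)$ and $(\tilde A_1^{-1}1_\Omega,\chi)$. Their distance is at least $c\delta$ for every exterior, by Lemma 2.

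*Proof. Limits.* A steady state of (2) bounded by $M$ satisfies
$$P\tilde U=A^{-1}F(P\tilde U)+r,\qquad r=\int_0^\infty K(t)\tilde F(\tilde U)\,dt,\tag{13}$$
with $\|r\|_1\le C\delta$ and $\|r\|_\infty\le C$. Part (a) follows because $A^{-1}$ is compact on $L^1$.

*Rate.* Suppose also that $\|P\tilde U-U_*\|_1\le\alpha$, and put $X=P\tilde U-U_*-r$. Since $A^{-1}$ maps $L^p$ to $L^\infty$, (13) gives $\|X\|_\infty\le C\alpha^{1/p}$. Moreover,
$$(I-A^{-1}B_*)X=A^{-1}\xi,\qquad|\xi|\le C(|X|^2+|r|).$$
The operator on the left is invertible on $L^1$, by nondegeneracy, elliptic regularity and the Fredholm alternative. Thus $\|X\|_1\le C\alpha^{1/p}\|X\|_1+C\delta$. Fixing $\alpha$ small gives the rate in (b).

*Existence.* Put $N=\|F(U_*)\|_p+1$, and take $M$ larger than $M(N)$, $C_0N+1$ and $\|U_*\|_\infty+1$. Let $\hat F$ be a compactly supported $C^2$ function agreeing with $F$ on states bounded by $M$.

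The map $A^{-1}\hat F$ is compact on $L^2$. It is also differentiable at $U_*$: the Taylor remainder of $\hat F$ is $O(|X|^{1+\gamma})$, and $A^{-1}$ maps $L^{2/(1+\gamma)}$ to $L^2$ for small $\gamma>0$. Since $I-A^{-1}B_*$ is invertible, $U_*$ is an isolated fixed point with Leray–Schauder index $\pm1$ [21]. Choose a closed $L^2$ ball $\mathcal B$ about $U_*$ containing no other fixed point, on which $\|\hat F(W)\|_p\le N$ and $\|W-U_*\|_1\le\alpha$.

For $W\in\mathcal B$, solve
$$\tilde A\tilde U=1_\Omega\hat F(W)+1_E\,(0,\tilde v+g_2(\tilde u,\tilde v)).$$
The first equation is linear. Under (G₋), the second is solved by monotone iteration between constant sub- and supersolutions. Under (T), it is a contraction on $\{\|\tilde v\|_\infty\le M\}$, since its exterior term contributes $O(\tau_E)$ in both size and Lipschitz constant.

Lemma 3 gives $\|\tilde U\|_\infty\le M$. Applied to differences, it shows that $\Phi(W)=P\tilde U$ is well defined and continuous. The energy estimate bounds $\Phi(\mathcal B)$ in $H^1(\Omega)$, so $\Phi$ is compact. Lemma 1 and interpolation give
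$$\|\Phi(W)-A^{-1}\hat F(W)\|_2\le C\delta^{1/2}.$$
For small $\delta$ the degree is therefore unchanged, and $\Phi$ has a fixed point. At this point $\hat F=F$, so we obtain a steady state $\tilde U_*$.

*Uniformity in time.* In the setting of (c), let $\mathcal T(t,s)$ be the propagator of $X_t+AX=F'(U(t))X$. Stability and parabolic smoothing give exponential decay of $e^{-t(A-B_*)}$ in every $L^q$. Since $F'(U(t))\to B_*$ uniformly, Gronwall's inequality transfers this decay to $\mathcal T$. For some $\gamma>0$,
$$\|\mathcal T(t,s)\|_{L^1\to L^1}\le Ce^{-\gamma(t-s)},\qquad\|\mathcal T(t,s)\|_{L^p\to L^\infty}\le C\big(1+(t-s)^{-n/(2p)}\big)e^{-\gamma(t-s)}.$$

Choose $N,M$ as in the proof of Theorem 1(a). While $\|\tilde U\|_\infty\le M+1$, the remainder in (12) satisfies $\|r\|_1\le C\delta$ and $\|r\|_\infty\le C$, independently of time. The function $X=Y-r$ is continuous into $L^\infty$ and satisfies
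$$X_t+AX=F'(U)X+\xi,\qquad X(0)=0,\qquad|\xi|\le C(|X|^2+|r|).$$
Thus $\sup\|X\|_\infty\le C\sup\|X\|_\infty^2+C\delta^{1/p}$ on each initial time interval. Continuity gives $\sup\|X\|_\infty\le C\delta^{1/p}$. Then
$$\sup\|X\|_1\le C\delta^{1/p}\sup\|X\|_1+C\delta,$$
so $\|Y\|_1\le C\delta$ independently of time. The continuation and cut-off arguments of Theorem 1(a) now apply on $[0,\infty)$.

*Uniqueness and selection.* Let $\tilde U$ be either another steady state as in (b) or the solution in (c). Put $Z=\tilde U-\tilde U_*$, and set
$$z_\infty=\limsup_{t\to\infty}\|Z\|_\infty,\qquad z_1=\limsup_{t\to\infty}\|PZ\|_1.$$
Apply Lemma 3 to the first component of $Z$. Then apply it to the second, with $H=g_2(\tilde u,\tilde v_*)-g_2(\tilde u_*,\tilde v_*)$ and $b$ the difference quotient of $g_2$ in $v$. This gives
$$z_\infty\le C\limsup_{t\to\infty}\|PZ\|_p\le Cz_1^{1/p}z_\infty^{1-1/p},$$
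and hence $z_\infty\le Cz_1$.

Write $F(P\tilde U)-F(P\tilde U_*)=B\,PZ$, where $B$ is the average of $F'$ between the two states. The rates already proved give $\limsup\|B-B_*\|_1\le C\delta$. Duhamel's formula and Lemma 1 therefore yield
$$PZ(t)=\int_0^tS(t-s)B_*PZ\,ds+\varrho(t),\qquad\limsup_{t\to\infty}\|\varrho\|_1\le C\delta z_\infty.$$
For steady states, let $t\to\infty$ and invert $I-A^{-1}B_*$. In case (c), solve this equation as
$$PZ(t)=\varrho(t)+\int_0^te^{-(t-s)(A-B_*)}B_*\varrho(s)\,ds.$$
In both cases $z_1\le C\delta z_\infty$. Hence $z_\infty=0$ for small $\delta$. ∎

Thus transients do not alter the selected pattern in the limit. For each initial condition in the basin of a stable pattern of (1), the heterogeneous model selects the corresponding pattern once $\delta$ is small enough.

## 3 Examples of Isolated Patterning

### 3.1 Slender, Thick and Irregular Exteriors

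Let $s(x)=\operatorname{dist}(x,\Omega)$, and fix $\eta_0\le1$ so that normal coordinates are regular for $s\le\eta_0$. In this subsection and the next, we assume that $\sigma_1,\sigma_2$ are constant on $E$ and that $\{s<\eta\}\subset\tilde\Omega$ for some $\eta\le\eta_0$. Put
$$\kappa=\min\big(\rho\eta,\sqrt{\rho\sigma_1}\big).$$
Define $\omega$ by $a_1(\omega,\phi)=\int_\Gamma\phi$ for all $\phi$, so that $\epsilon=\int_\Gamma\omega$.

**Proposition 3.**

*(a) $0\le\omega\le C/\kappa$, and hence $\epsilon\le C/\kappa$.*

*(b) If $|E|\le L\eta$, then, with constants depending on $L$,*
$$\epsilon\asymp\frac1{1+\kappa},\qquad\nu\asymp\min\big(\eta,\sqrt{\sigma_2}\big).$$

*(c) Let $\sigma_2=1$ and $E=\{y+s\,\mathbf n(y):y\in\Gamma,\ 0\le s<\Theta(y)\}$, with $\Theta$ continuous and $\eta\le\Theta\le L\eta$. Then $\tau_E\le C\eta$ for small $\eta$.*

*Proof.* (a) Put $\ell=\kappa/\rho=\min(\eta,\sqrt{\sigma_1/\rho})$ and
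$$\zeta=\frac{(\ell-s)_+^2}{2\sigma_1\ell}+\frac{C_1}{\rho\ell}.$$
This function is constant in $\Omega$ and for $s\ge\ell$. It satisfies $-\sigma_1\zeta_s=1$ at $s=0^+$, and $|\sigma_1\nabla^2\zeta|\le C/\ell$ for $0<s<\ell$. For $C_1$ large, integration by parts gives $a_1(\zeta,\phi)\ge\int_\Gamma\phi$ for all $\phi\ge0$. By comparison, $0\le\omega\le\zeta\le C/\kappa$.

(b) The trace inequality gives $\epsilon\le C$, which with (a) is the upper bound on $\epsilon$. The test functions $1$ and $(1-s\sqrt{\rho/\sigma_1})_+$ give the lower bound.

The test functions $1$ and $(1-s/\sqrt{\sigma_2})_+$ give the upper bound on $\nu$. For the lower bound, put $\ell=\min(\eta,\sqrt{\sigma_2})$. On almost every normal ray, $\theta(0)=1$ implies
$$\ell\le2\int_0^\ell(\theta^2+\ell^2\theta_s^2)\,ds\le2\int_0^\ell(\theta^2+\sigma_2\theta_s^2)\,ds.$$
Integrating over $\Gamma$ gives $\nu\ge c\ell$.

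(c) Put $\bar\eta=L\eta$, and fix $\psi\in C^2(\bar\Omega)$ with $\psi=0$ and $\partial_n\psi=1$ on $\Gamma$. Define
$$\zeta=\frac{2\bar\eta\psi}{D}+C_1\bar\eta\ \text{ in }\Omega,\qquad\zeta=\frac{2\bar\eta s-s^2}{D}+C_1\bar\eta\ \text{ in }E.$$
The values and fluxes match on $\Gamma$. For $C_1$ large and $\eta$ small, $-D\nabla^2\zeta+\zeta\ge1_E$. Integrating by parts along normal rays against $\phi\ge0$ leaves a nonnegative outer endpoint term, because $\zeta_s\ge0$. Hence $\zeta$ is a weak supersolution, and $\tilde A_2^{-1}1_E\le\zeta\le C\eta$. ∎

For the model of [4], where $\sigma_1=\sigma_2=1$ and $E$ is as in (c), we conclude that
$$\delta\asymp\eta+\frac1{\sqrt\rho}+\frac1{1+\rho\eta}.\tag{14}$$
Theorems 1 and 2 then apply with arbitrary $g_2$ and no condition on the slope of the outer boundary. The mixed conditions emerge precisely when
$$\eta\to0\quad\text{and}\quad\rho\eta\to\infty.$$
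In the regime $\rho\eta^2\gg1$ considered in [4], the error has order $\eta$. It is smallest just outside that regime, at $\eta\asymp\rho^{-1/2}$, where it has order $\rho^{-1/2}$. By (4), no exterior of any shape achieves a better order.

Slenderness is only one way to make $\delta$ small. For unit mobilities, any exterior containing the $\eta$-layer satisfies
$$\delta\le C\big(|E|+\rho^{-1/2}+(\rho\eta)^{-1}\big),$$
even if it has cusps, long channels or nearly closed pockets. Alternatively, take a fixed thick exterior with $\sigma_1=1$. Then $\delta\asymp\rho^{-1/2}+\sqrt{\sigma_2}$, which gives the sharp rate in this setting for the mechanism studied in [13].

### 3.2 Interior Patterning

Following [4], we identify a pattern with the set where the activator exceeds a threshold $u_c>R$. Let $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$.

**Theorem 4.** *Every solution of (2) with $\|\tilde U\|_\infty\le M$ satisfies*
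$$|\tilde u(x,t)-R|\le C(M,t_0)\big(d(x)+1/\kappa\big)\qquad(x\in\tilde\Omega,\ t\ge t_0>0).\tag{15}$$
*Thus, for large $\kappa$, the pattern lies in a fixed compact subset of $\Omega$, whatever the value of $\nu$. In the setting of Theorem 1(a) or 2(c), for large $\kappa$ and $t\ge t_0$, we also have*
$$\{u>u_c+C\delta\}\subset\{\tilde u>u_c\}\subset\{u>u_c-C\delta\}.$$

*Proof.* The function $\tilde S_1(t)1$ is nonincreasing in $t$, so $\tilde S_1(t)1\le t^{-1}\tilde A_1^{-1}1$. Duhamel's formula then gives $|\tilde u-R|\le C\tilde A_1^{-1}1$ for $t\ge t_0$. By (9) and comparison, $\tilde A_1^{-1}1_\Omega\le h+C\omega$. Also $\tilde A_1^{-1}1_E\le1/\rho\le1/\kappa$ and $h\le Cd$. Proposition 3(a) now gives (15).

The same argument for (1) gives $|u-R|\le Cd$. Both patterns therefore lie in a fixed $\Omega'\Subset\Omega$, where the second estimate in (5) applies. ∎

Isolation therefore survives in thick exteriors, in agreement with the simulations reported in [4]. With unit mobilities the reduction itself does not, since $\nu$ stays bounded away from zero. There is an obstruction even for steady states with an inert exterior.

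**Proposition 5.** *Fix $\tilde\Omega\supset\bar\Omega$, and let $\sigma_2=1$ and $g_2=0$. Suppose uniformly bounded steady states of (2) converge in $L^1(\Omega)$, as $\rho\to\infty$, to a steady state $(u,v)$ of (1). Then $v$ is constant on each component of $\Gamma$.*

*Proof.* Testing the inhibitor equations with their solutions gives
$$D\int_{\tilde\Omega}|\nabla\tilde v|^2=\int_\Omega g(\tilde u,\tilde v)\tilde v\ \longrightarrow\ \int_\Omega g(u,v)v=D\int_\Omega|\nabla v|^2.$$
Along a subsequence, $\tilde v$ converges weakly in $H^1(\tilde\Omega)$ to an extension of $v$. By lower semicontinuity, this extension has zero gradient in $E$. It is therefore constant on each component of an outer collar of $\Gamma$, and its trace is $v$. ∎

In one dimension this is no restriction. In higher dimensions it excludes every pattern whose inhibitor varies along a boundary component.

### 3.3 Extensions to Rectangular Domains and Singular Kinetics

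The estimate (6) also holds on rectangular boxes, by odd or even reflection. Boxes have the extension, Sobolev and smoothing properties used above, so Theorems 1(a) and 2 hold for them. The lower bound uses Hopf's lemma, and we claim it only for smooth $\Gamma$.

Gierer–Meinhardt kinetics are singular at $v=0$. Suppose that $\inf\tilde v(0)\ge c>0$ and that $g_2\ge-Cv$ for $v\ge0$. Comparison then gives $\tilde v,v\ge ce^{-Ct}$. The singularity can therefore be cut off without changing either solution on $[0,T]$, and Theorem 1 applies.

## 4 Discussion

We have shown that two numbers decide whether surrounding tissue can be replaced by the mixed boundary conditions of [4]. The resistance measures how far the tissue is from pinning the activator, and the capacity measures how far it is from reflecting the inhibitor. Their sum is the exact order of the worst-case error. For slender layers this extends the reduction to transients and enlarges its range to the optimal one, $\rho\eta\gg1$.

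The results also answer the two questions from [4] recalled in the introduction. Under the hypotheses of Theorem 2, transients do not change which stable pattern is selected in the limit. Slenderness is unnecessary for isolating patterns, but the no-flux condition on the inhibitor requires small capacity. An observed pattern-free margin is therefore not, by itself, evidence for that condition.

Our constants depend on the field, the kinetics and the trajectory, and may deteriorate near bifurcations or basin boundaries. We have not proved the numerical observations in [4] that mixed conditions give fewer stable patterns than Neumann conditions, or that the outermost peaks lie about half a wavelength from the edge. Theorems 2 and 4 do allow such questions about bounded, nondegenerate patterns of the heterogeneous field to be studied on the simpler problem (1).
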